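\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\providecommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\diam}{diam}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Optimal dual quantizers: the exact range of existence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pag\`es and Wilbertz proved that optimal dual quantization grids exist for the $L^p$-error when $p>1$. This holds for compactly supported distributions and, in an extended sense, for distributions which do not charge hyperplanes. For every norm, we determine the exponents $p\ge1$, dimensions $d$ and grid sizes $n$ for which these two statements are true. At $p=1$ the first holds if and only if $d=1$, and the second if and only if $d=1$ or $n\le d+2$. In all other cases there are counterexamples with smooth densities. Without the condition on hyperplanes, the second statement holds if and only if $d=1$ or $n=1$.

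We also relax both problems, without changing their values, in such a way that a minimizer exists for every $p\ge 1$ and every distribution with finite error.
\end{abstract}

\noindent{\em Keywords: Quantization, Dual quantization, Optimal grid, Linear programming, Relaxation.}

\medskip
\noindent{\em MSC 2020: 60E99, 65D32, 49J45}

\section{Introduction and motivation}

Let $\R^d$ carry an arbitrary norm $\norm{\cdot}$, let $p\in[1,\infty)$, and let $X$ be a random vector whose distribution $\mu$ has a finite $p$-th moment. A {\em grid} is a nonempty finite subset of $\R^d$. In regular (Voronoi) quantization one minimizes $\E\dist(X,\Gamma)^p$ over grids $\Gamma$ of size at most $n$, and a minimizer always exists \cite{GL}.

Dual quantization, introduced by Pag\`es and Wilbertz \cite{PW}, replaces $X$ by a $\Gamma$-valued random vector $\widehat X$ such that $\E(\widehat X|X)=X$. It yields second order cubature formulas for every grid, and approximations from above in the convex order \cite{JPmart}. The local error is
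\[
F^p(\xi;\Gamma)=\min\Big\{\sum_{x\in\Gamma}\lambda_x\norm{x-\xi}^p:\ \lambda\ge0,\ \sum_x\lambda_x=1,\ \sum_x\lambda_xx=\xi\Big\},
\]
which is infinite outside $\conv(\Gamma)$. The extended local error $\bar F^p(\xi;\Gamma)$ equals $F^p(\xi;\Gamma)$ on $\conv(\Gamma)$ and $\dist(\xi,\Gamma)^p$ elsewhere. One then considers
\[
d^p_n(\mu)=\inf_{|\Gamma|\le n}\int F^p(\xi;\Gamma)\,\mu(d\xi),\qquad
\bar d^p_n(\mu)=\inf_{|\Gamma|\le n}\int\bar F^p(\xi;\Gamma)\,\mu(d\xi),
\]
the first for compactly supported $\mu$ and $n\ge d+1$. We call the respective minimizers {\em optimal grids} and {\em optimal extended grids} at level $n$.

For $p>1$, it is proved in \cite[Section 4]{PW} that optimal grids exist. Optimal extended grids are obtained there, again for $p>1$, when $\mu$ is {\em strongly continuous} (it vanishes on every affine hyperplane) and its support has an interior point. The last condition is omitted when the result is recalled in \cite[Theorem 4]{PWrate}. The case $p=1$ was left open. It is included in the restatement of the compact case in \cite[Theorem 1.1]{JP}, which refers to \cite{PW} for the proof. We will see that this restatement is false for $p=1$ and $d\ge2$; the one-dimensional results of \cite{JP} are not affected.

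We obtain the following classification, which does not depend on the norm.
\begin{itemize}
\item Every compactly supported $\mu$ has an optimal grid at level $n\ge d+1$ if and only if $p>1$ or $d=1$.
\item Every strongly continuous $\mu$ has an optimal extended grid at level $n$ if and only if $p>1$, or $d=1$, or $n\le d+2$.
\item Every $\mu$ has an optimal extended grid at level $n$ if and only if $d=1$ or $n=1$.
\end{itemize}
In the first two cases existence fails even for smooth densities. In the first case, there is also a single distribution for which it fails at all levels.

The exponent $1$ is special because a weight $1/R$ placed at distance $R$ moves a barycenter by one unit at a cost of about $R^{p-1}$. For $p=1$, a point can therefore escape to infinity and remain useful. In Section~\ref{sec:gen} we allow such points as directions, a classical device of convex analysis (see \cite[\S17]{R} and \cite[Chapter 3]{RW}). In Section~\ref{sec:relax} we show that the relaxed problems always have solutions and have the same values as the original ones. Section~\ref{sec:exist} contains the classification. Its main difficulty is to show that a direction can be strictly better than every point, however remote. The use of linear programming duality, and the compactness argument based on Fatou's lemma, come from \cite{PW}.

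\bigskip
{\sc Notation:} $\bullet$ $\cone(V)$ is the set of nonnegative combinations of $V$, with $\cone(\emptyset)=\{0\}$, and $\inte$ denotes the interior.

\noindent$\bullet$ Linear forms carry the dual norm. The letter $C$ denotes positive constants which may change from line to line.

\noindent$\bullet$ We write $F,\bar F$ for $F^1,\bar F^1$. The errors are homogeneous in $\mu$, so we do not normalize the finite measures in our examples.

\section{Generalized grids}\label{sec:gen}

\subsection{Definitions}

\begin{definition}
A {\em generalized grid} is a pair $\gamma=(Z,V)$, where $Z$ is a grid and $V$ is a finite set of unit vectors, called {\em directions}. If $p>1$ we require $V=\emptyset$. We set $|\gamma|=|Z|+|V|$ and $\conv(\gamma)=\conv(Z)+\cone(V)$. A {\em splitting} of $\xi$ on $\gamma$ is a representation
\[
\xi=\sum_{z\in Z}\lambda_zz+\sum_{v\in V}\tau_vv,\qquad\lambda,\tau\ge0,\quad\sum_z\lambda_z=1.
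\]
Its {\em cost} is $\sum_z\lambda_z\norm{z-\xi}^p+\sum_v\tau_v$. We denote by $F^p(\xi;\gamma)$ the least cost of a splitting, and put
\[
\widetilde F^p(\xi;\gamma)=\begin{cases}F^p(\xi;\gamma)&\text{if }\xi\in\inte\conv(\gamma),\\ \dist(\xi,Z)^p&\text{otherwise.}\end{cases}
\]
\end{definition}

The function $F^p(\cdot;\gamma)$ is finite exactly on the closed set $\conv(\gamma)$, and $\dist(\cdot,Z)^p\le\widetilde F^p\le F^p$. A grid $\Gamma$ is identified with $(\Gamma,\emptyset)$; then $\widetilde F^p\le\bar F^p$, with equality off the boundary of $\conv(\Gamma)$. We write $(Z,v)$ for $(Z,\{v\})$.

The {\em columns} of $\gamma$ are the vectors $(z,1)$ and $(v,0)$ of $\R^{d+1}$. We call $\gamma$ {\em generic} if $|\gamma|\ge d+1$ and any $d+1$ columns are linearly independent. Adding a point chosen outside finitely many hyperplanes preserves genericity.

We write $\gamma_k\to\gamma$ if the elements of $\gamma_k$ can be labelled so that each of them converges as a point, converges as a direction, or {\em escapes}, and $\gamma$ consists of the limits. Here a point $x_k$ escapes if $\norm{x_k}\to\infty$ and $x_k/\norm{x_k}\to v$. Its limit is the direction $v$ if $p=1$, and it is discarded if $p>1$. Any sequence with $|\gamma_k|\le n$ and $\dist(0,Z_k)$ bounded has a convergent subsequence, whose limit has size at most $n$.

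\subsection{Preliminaries on the local error}

\begin{lemma}\label{lem:cont}
Let $\gamma_k\to\gamma$ and $\xi_k\to\xi$.

$(a)$ $\liminf_kF^p(\xi_k;\gamma_k)\ge F^p(\xi;\gamma)$.

$(b)$ If $\xi\in\inte\conv(\gamma)$, then $\xi_k\in\inte\conv(\gamma_k)$ for large $k$, and $F^p(\xi_k;\gamma_k)\to F^p(\xi;\gamma)$. If moreover $p=1$, optimal splittings converge along subsequences to optimal splittings, the weight $\lambda$ of an escaping point $x_k$ contributing $\lim\lambda\norm{x_k}$ to the limit direction.
\end{lemma}

\begin{proof}
$(a)$ Take splittings with bounded costs along a subsequence. The weight $\lambda$ of an escaping point $x_k$ is $O(\norm{x_k}^{-p})$. So $\lambda\to0$, and $\lambda\norm{x_k}$ is bounded and tends to $0$ if $p>1$. After extraction we obtain in the limit a splitting of $\xi$ on $\gamma$, whose cost is at most the limit of the costs.

$(b)$ If $p>1$, delete the escaping points. If $p=1$, divide the column and the unit cost of each escaping point by its norm. We obtain linear programs $\min\{q_k^T\alpha:M_k\alpha=b_k,\ \alpha\ge0\}$ with $(q_k,M_k,b_k)\to(q,M,b)$, where $b=(\xi,1)$ is interior to the cone generated by the columns of $M$. Hence $M$ is onto, and the limit program has a feasible point with positive entries. Mixing it with an optimal solution gives a feasible $\alpha>0$ whose cost is as close to optimal as we wish. For large $k$, the vector $\alpha+M_k^T(M_kM_k^T)^{-1}(b_k-M_k\alpha)$ is positive and feasible for the $k$-th program, and it tends to $\alpha$. This gives the interior property and the upper bound. The rest follows from the proof of $(a)$.
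\end{proof}

Let $p=1$. An affine function $\ell$ with linear part $u$ is {\em dual feasible} for $(\xi,\gamma)$ if
\[
\ell(z)\le\norm{z-\xi}\quad(z\in Z),\qquad u(v)\le1\quad(v\in V).
\]
It then satisfies $\ell(\xi)\le F(\xi;\gamma)$.

\begin{lemma}\label{lem:dual}
Let $p=1$, let $\conv(\gamma)$ have an interior point and let $B$ be bounded. There is a constant $L$ with the following properties. For every $\xi\in\conv(\gamma)\cap B$, some dual feasible $\ell$ satisfies $\ell(\xi)=F(\xi;\gamma)$ and $\norm u\le L$. The function $F(\cdot;\gamma)$ is $L$-Lipschitz on $\conv(\gamma)\cap B$. If $\gamma$ is generic, one constant $L$ serves for all sufficiently small perturbations of its points and directions.
\end{lemma}

\begin{proof}
The columns span $\R^{d+1}$, so the dual linear program attains its value $F(\xi;\gamma)$ at a vertex. A vertex is determined by equalities on $d+1$ independent columns. There are finitely many such systems, and for generic $\gamma$ their inverses stay bounded under small perturbations. This bounds $u$. For $\xi'\in\conv(\gamma)$, the function $\ell-\norm{\xi-\xi'}$ is dual feasible for $(\xi',\gamma)$. Hence $F(\xi';\gamma)\ge F(\xi;\gamma)-(1+\norm u)\norm{\xi-\xi'}$.
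\end{proof}

\section{Existence of an optimal generalized grid}\label{sec:relax}

\begin{thm}\label{thm:relax}
Let $p\in[1,\infty)$.

$(a)$ If $\mu$ has compact support and $n\ge d+1$, then $\displaystyle d_n^p(\mu)=\min_{|\gamma|\le n}\int F^p(\cdot;\gamma)\,d\mu$.

$(b)$ If $\mu$ has a finite $p$-th moment and $n\ge1$, then $\displaystyle\bar d_n^p(\mu)=\min_{|\gamma|\le n}\int\widetilde F^p(\cdot;\gamma)\,d\mu$.

\noindent Both minima, taken over generalized grids, are attained.
\end{thm}

\begin{proof}
{\em Attainment.} Both integrands dominate $\dist(\cdot,Z)^p$, so a minimizing sequence has a subsequence $\gamma_k\to\gamma=(Z,V)$. In case $(a)$, apply Lemma~\ref{lem:cont}$(a)$ and Fatou's lemma. In case $(b)$, we have $\widetilde F^p(\xi;\gamma_k)\to\widetilde F^p(\xi;\gamma)$ on $\inte\conv(\gamma)$ by Lemma~\ref{lem:cont}$(b)$. Elsewhere
\[
\widetilde F^p(\xi;\gamma_k)\ge\dist(\xi,Z_k)^p\to\dist(\xi,Z)^p=\widetilde F^p(\xi;\gamma),
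\]
and Fatou's lemma applies again.

The minima are clearly at most $d_n^p(\mu)$ and $\bar d_n^p(\mu)$. It remains to approximate a minimizer $\gamma=(Z,V)$ by grids. Fix $z_0\in Z$. For $p=1$ we use two observations.

\smallskip\noindent(O1) By Carath\'eodory's theorem, each $w\in\cone(V)$ can be written $\sum\tau_vv$ with $\tau\ge0$ and $\sum\tau_v\le C\norm w$.

\smallskip\noindent(O2) A splitting on $(Z,V)$ with $\lambda_{z_0}\ge R^{-1}\sum\tau_v$ gives a splitting of no greater cost on the grid $Z\cup(z_0+RV)$. Indeed, move the weight $\tau_v/R$ from $z_0$ to $z_0+Rv$ and use the triangle inequality.

\medskip\noindent{\em Approximation in $(a)$.} Only $p=1$ needs an argument. The support of $\mu$ lies in $\conv(\gamma)$, and by (O1) $F(\cdot;\gamma)$ is bounded on it by some $M>0$. Let $Z_\eps=z_0+(1+\eps)(Z-z_0)$. Given an optimal splitting of $\xi\in\supp\mu$, put the weight $\lambda_z/(1+\eps)$ on the image of $z$, add $\eps/(1+\eps)$ on $z_0$, and keep $\tau$. This is a splitting on $(Z_\eps,V)$ of cost at most $F(\xi;\gamma)+C\eps$. Now apply (O2) with $R=M(1+\eps)/\eps$, and let $\eps\to0$.

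\medskip\noindent{\em Approximation in $(b)$.} If $\conv(\gamma)$ has empty interior, then $\widetilde F^p=\dist(\cdot,Z)^p$ and $Z$ lies in a hyperplane. All but countably many parallel hyperplanes are $\mu$-null, so suitable small translates of $Z$ give the approximation.

Otherwise, fix $c\in\inte\conv(\gamma)$, and let $\Gamma_k$ be the image of $Z\cup(z_0+kV)$ under the homothety with center $c$ and ratio $1-1/k$. Then $\Gamma_k\to\gamma$ and $\conv(\Gamma_k)\subset\inte\conv(\gamma)$. By Lemma~\ref{lem:cont}$(b)$, $\bar F^p(\xi;\Gamma_k)\to\widetilde F^p(\xi;\gamma)$ for every $\xi$.

We conclude by dominated convergence, since $\bar F^p(\xi;\Gamma_k)\le C(1+\norm\xi)^p$. This bound is obvious if $V=\emptyset$ or $\xi\notin\conv(\Gamma_k)$. In the remaining case, write $\Gamma_k=Z_k\cup(z_{0,k}+(k-1)V)$. A splitting of $\xi$ on $\Gamma_k$ can be rewritten as a splitting on $(Z_k,V)$ which satisfies the condition of (O2) with $R=k-1$. Replace $\tau$ by the representation of $\sum\tau_vv$ having the least sum. The condition persists, and now $\sum\tau_v\le C(1+\norm\xi)$ by (O1). So (O2) gives the bound.
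\end{proof}

\begin{remark}
The strict monotonicity proved in \cite{PW} for $p>1$ extends to $p=1$. Suppose that $\supp\mu$ is compact and not contained in a hyperplane, and that $d_n^1(\mu)>0$. Add to a minimizer $(Z,V)$ a point of $\supp\mu\setminus Z$. By Lemma~\ref{lem:dual} the local error strictly decreases near that point, and it increases nowhere. Hence $d^1_{n+1}(\mu)<d^1_n(\mu)$, and every minimizer has size exactly $n$.
\end{remark}

\section{Existence and non-existence of an optimal grid}\label{sec:exist}

\subsection{Distributions with compact support}

\begin{thm}\label{thm:compact}
$(a)$ If $p>1$ or $d=1$, every compactly supported distribution has an optimal grid at every level $n\ge d+1$.

\smallskip\noindent Let now $p=1$ and $d\ge2$. For every norm there is a prism $K\subset\R^d$ such that:

$(b)$ some distribution with $\conv(\supp\mu)=K$ has no optimal grid at any level $n\ge d+1$;

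$(c)$ for every $n\ge d+1$, some distribution with support $K$, whose density is positive and $C^\infty$ on $K$, has no optimal grid at level $n$.
\end{thm}

\begin{remark}
Part $(a)$ is included for completeness: see \cite{PW} for $p>1$ and \cite[Section 2]{JP} for the reduction which settles $d=1$. In the Euclidean plane, $K$ is a rectangle.
\end{remark}

We first define the prism. Let $v$ be a unit vector at which the norm is differentiable, and let $\phi$ be the differential, so that $\phi(v)=\norm\phi=1$. Let $A=\{a_1,\dots,a_d\}$ be affinely independent in $\ker\phi$. Every $x$ is uniquely written as
\[
x=\sum_j\beta_j(x)a_j+\phi(x)v,\qquad\sum_j\beta_j(x)=1.
\]
Let $\Theta_j$ be the basis formed by $v$ and the unit vectors $(a_i-a_j)/\norm{a_i-a_j}$, $i\ne j$. Put
\[
W_j=\Big\{\sum_{\theta\in\Theta_j}w_\theta\,\theta:\ w_v=1,\ \ \eta\le w_\theta\le2\eta\text{ for }\theta\ne v\Big\}.
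\]
We take $\eta\in(0,\frac12)$ so small that every subgradient $\phi_w$ of the norm at any $w\in\bigcup_jW_j$ satisfies $\norm{\phi_w-\phi}\le\frac14$. Finally, set
\[
\kappa=\frac\eta{4d},\qquad T=\frac{2(\diam A+1)}\kappa,\qquad K=\conv(A)+[0,T]v.
\]

A single direction suffices to cover $K$ from its base $A$. The next lemma says that a point can do so only if the base is displaced.

\begin{lemma}\label{lem:prism}
Let $p=1$, $d\ge2$, and let $E\subset\inte K$ be a finite set such that $(A\cup E,v)$ is generic. Consider grids
\[
\Gamma=\{z_1,\dots,z_d\}\cup E'\cup\{y\},\qquad E'=\{e':e\in E\},\qquad K\subset\conv(\Gamma).
\]
Put $\rho=\max_j\norm{z_j-a_j}$, $\rho'=\max_e\norm{e'-e}$ (zero if $E=\emptyset$) and $R=\phi(y)$. If $\rho$ and $\rho'$ are small enough, depending only on $K$ and $E$, then
\begin{equation}\label{eq:far}
\rho>0,\qquad1\le C\rho R,\qquad\norm{y-Rv}\le C\rho R,
\end{equation}
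and for every $\xi\in K$,
\begin{align}
F(\xi;\Gamma)&\ge F(\xi;(A\cup E',v))-C\rho,\label{eq:cmp1}\\
F(\xi;\Gamma)&\ge F(\xi;(A\cup E,v))-C(\rho+\rho').\label{eq:cmp2}
\end{align}
The constants depend only on $K$ and $E$.
\end{lemma}

\begin{proof}
For some $c\in(0,T)$, the points $z_j$ and $e'$ satisfy $\phi\le T-c$ and $\beta_i\ge-C\rho$ for all $i$. Split the vertex $a_j+Tv$ on $\Gamma$, and let $\lambda$ be the weight of $y$. Applying $\phi$ gives $\lambda R\ge c$. Applying $\beta_i$ with $i\ne j$ gives $\lambda\beta_i(y)\le C\rho$. As $d\ge2$, it follows that $\beta_i(y)\le C\rho R$ for every $i$. Since $\sum_i\beta_i(y)=1$, we get $1\le C\rho R$ and $|\beta_i(y)|\le C\rho R$. This proves \eqref{eq:far}.

Let $\gamma$ be $(A\cup E',v)$ or $(A\cup E,v)$, let $\ell$ be given by Lemma~\ref{lem:dual} at $\xi$, and put $g(x)=\norm{x-\xi}-\ell(x)$. For an optimal splitting $\lambda$ of $\xi$ on $\Gamma$,
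\begin{equation}\label{eq:gap}
F(\xi;\Gamma)-F(\xi;\gamma)=\sum_{x\in\Gamma}\lambda_xg(x).
\end{equation}
The function $g$ is $C$-Lipschitz and nonnegative at the points of $\gamma$. Also $g(Rv)\ge-C$, because $u(v)\le1$. Using \eqref{eq:far} we get
\begin{equation}\label{eq:g}
g(z_j)\ge-C\rho,\qquad g(y)\ge-C\rho R.
\end{equation}
On $E'$ we have $g\ge0$ in the first case and $g\ge-C\rho'$ in the second. Finally, applying $\phi$ to the splitting gives $\lambda_yR\le C$. Substituting in \eqref{eq:gap} proves \eqref{eq:cmp1} and \eqref{eq:cmp2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
$(a)$ For $p>1$ this is Theorem~\ref{thm:relax}$(a)$. Let $p=d=1$, let $\gamma=(Z,V)$ be a minimizer, and let $[a,b]=\conv(\supp\mu)$. If $\xi$ lies between two consecutive points of $Z$, the chord of $x\mapsto\norm{x-\xi}$ through these points is dual feasible. Hence
\begin{equation}\label{eq:1d}
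F(\xi;\gamma)=F(\xi;Z)\quad\text{for }\xi\in\conv(Z)\qquad(d=1).
\end{equation}
If $z=\max Z<\xi\le b$, then $V$ contains the positive direction and $F(\xi;\gamma)\ge2\norm{\xi-z}$. Splitting $\xi$ between $z$ and $b$ costs at most $2\norm{\xi-z}$. So the positive direction may be replaced by $b$, and likewise the negative one by $a$.

\medskip\noindent$(b)$ Choose points $e_1,e_2,\ldots\in\inte K$ accumulating at every vertex $a_j+Tv$, such that $\gamma_m=(A\cup E_m,v)$ is generic for all $m\ge0$, where $E_m=\{e_1,\dots,e_m\}$. Let
\[
\mu=\sum_j\delta_{a_j}+\sum_{k\ge1}w_k\delta_{e_k},\qquad1=w_0\ge w_1\ge\cdots>0,\qquad t_m=\sum_{k>m}w_k.
\]
The constants below depend on $m$ but not on the weights. Choosing the weights inductively, we can make every ratio $t_m/w_m$ as small as required.

Let $n=d+1+m$, and suppose that $\Gamma$ is optimal at level $n$. Then $K\subset\conv(\Gamma)$, and by Theorem~\ref{thm:relax} the error of $\Gamma$ is at most $\int F(\cdot;\gamma_m)\,d\mu\le Ct_m$. Let $z_j$ and $e'$ be points of $\Gamma$ nearest to $a_j$ and to $e\in E_m$. In the notation of Lemma~\ref{lem:prism},
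\[
\bar\rho:=\max(\rho,\rho')\le Ct_m/w_m.
\]
So these $n-1$ points are distinct and the lemma applies, with $y$ the remaining point (any point of $\Gamma$ if none remains). Thus $\bar\rho>0$, and by \eqref{eq:cmp2}
\[
\int F(\cdot;\Gamma)\,d\mu\ge w_m\bar\rho+\int F(\cdot;\gamma_m)\,d\mu-Ct_m\bar\rho>\int F(\cdot;\gamma_m)\,d\mu.
\]
This contradicts Theorem~\ref{thm:relax}.

\medskip\noindent$(c)$ Choose a set $E$ of $n-d-1$ points of $\inte K$ with $\phi>T/2$, such that $(A\cup E,v)$ is generic. For small $\eps>0$, take probability measures with $C^\infty$ densities: $\nu_j$ supported in $\{a_j+sw:0<s\le\eps^2,\ w\in W_j\}$, and $\nu_e$ supported within distance $\eps^2$ of $e$. Put
\[
\mu=\sum_j\nu_j+\eps\sum_{e\in E}\nu_e+\eps^2\,\mathcal U(K),
\]
where $\mathcal U(K)$ is the uniform distribution. By Lemma~\ref{lem:dual}, the error of $(A\cup E,v)$ is $O(\eps^2)$. So an optimal grid $\Gamma$, if there is one, is of the form in Lemma~\ref{lem:prism} with $\rho,\rho'=O(\eps)$. Let $\gamma=(A\cup E',v)$. We claim that, for small $\eps$,
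\begin{equation}\label{eq:claim}
F(\xi;\Gamma)-F(\xi;\gamma)\ge\tfrac1{16}\norm{a_j-z_j}-C\eps\rho\qquad(\xi\in\supp\nu_j).
\end{equation}
Together with \eqref{eq:cmp1}, this shows that the error of $\Gamma$ exceeds that of $\gamma$ by at least $\rho/16-C\eps\rho>0$, which contradicts Theorem~\ref{thm:relax}.

To prove \eqref{eq:claim}, write $\xi=a_j+sw$, and take $\ell$, $u$, $g$, $\lambda$ as in \eqref{eq:gap}. Let $u_j$ be the linear form equal to $1$ on $\Theta_j$. Note that $u_j\ge\norm\cdot$ and $\phi\ge0$ on $\cone(\Theta_j)$.

\smallskip\noindent{\em Step 1: $u\ge\frac12$ on $\Theta_j$.} The function
\[
x\mapsto\norm{\xi-a_j}+(1-\kappa)\,u_j(x-a_j)
\]
is dual feasible for $(\xi,\gamma)$ when $\eps$ is small. This is clear for $A$ and $v$. At $x\in E'$ its value is at most
\[
(1-\kappa)(\phi(x)+\diam A)+O(\eps^2)\le\phi(x)-1+O(\eps^2)\le\norm{x-\xi}.
\]
Hence $\ell(\xi)\ge\norm{\xi-a_j}+(1-\kappa)s\,u_j(w)$. Since $\ell(a_j)\le\norm{\xi-a_j}$, it follows that $u(w)\ge(1-\kappa)u_j(w)$. As $u_j(w)\le d$, this gives
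\[
\sum_{\theta\in\Theta_j}w_\theta\,(1-u(\theta))\le\kappa d=\eta/4.
\]
On the other hand, dual feasibility of $\ell$ and the bound on $u$ give $u(\theta)\le1+O(\eps^2)$ on $\Theta_j$. Since every $w_\theta\ge\eta$, we obtain $u(\theta)\ge\frac34-O(\eps^2)\ge\frac12$.

\smallskip\noindent{\em Step 2.} By Step 1, the form $\psi=u+\phi_w$ satisfies $\psi\ge\frac14\norm\cdot$ on $\cone(\Theta_j)$. For $x\in\Gamma\setminus\{z_j\}$, the vector $x-z_j$ has norm bounded below and lies within $C\rho\norm{x-z_j}$ of this cone; for $x=y$ this is \eqref{eq:far}. So $\psi(x-z_j)\ge\frac18\norm{x-z_j}$ for all $x\in\Gamma$. For any splitting $\lambda'$ of a point $\zeta$ on $\Gamma$, we deduce
\[
\psi(\zeta-z_j)\ge\tfrac18\sum_x\lambda'_x\norm{x-z_j}\ge\tfrac18\norm{\zeta-z_j}.
\]
With $\zeta=\xi$, this gives $(1-\lambda_{z_j})+\lambda_yR=O(\eps)$. With $\zeta=a_j$, and using the subgradient inequality, it gives
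\[
g(z_j)\ge g(a_j)+\psi(a_j-z_j)\ge\tfrac18\norm{a_j-z_j}.
\]
Now \eqref{eq:claim} follows from \eqref{eq:gap}, \eqref{eq:g} and the fact that $g\ge0$ on $E'$.
\end{proof}

\subsection{Distributions with possibly unbounded support}

Throughout this subsection $\mu$ has a finite $p$-th moment.

\begin{thm}\label{thm:ext}
$(a)$ If $d=1$ or $n=1$, every $\mu$ has an optimal extended grid at level $n$. If $d\ge2$ and $n\ge2$, then for every $p\ge1$ and every norm some atomless $\mu$, whose support is compact with nonempty interior, has none.

$(b)$ If $p>1$ or $n\le d+2$, every strongly continuous $\mu$ has an optimal extended grid at level $n$.

$(c)$ If $p=1$, $d\ge2$ and $n\ge d+3$, then for every norm some $\mu$ with a compactly supported $C^\infty$ density has no optimal extended grid at level $n$.
\end{thm}

\begin{proof}[Proof of $(a)$ and $(b)$]
Let $\gamma=(Z,V)$ be a minimizer in Theorem~\ref{thm:relax}$(b)$.

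$(a)$ If $n=1$, then $\gamma$ is a single point and $\bar F^p=\widetilde F^p$. If $d=1$, the boundary of $\conv(Z)$ lies in $Z$. Using \eqref{eq:1d} when $p=1$, we get $\bar F^p(\cdot;Z)\le\widetilde F^p(\cdot;\gamma)$ everywhere, so $Z$ is optimal.

Let $d,n\ge2$ and let $v$ be a unit vector. Let $\nu$ be the average of the uniform distributions on the unit ball and on the segment $[-v,v]$. Let $\mu$ be the average of the translates of $\nu$ by $a_i=(2n+5)\,i\,v$, $1\le i\le n$. Put $A=\{a_1,\dots,a_n\}$ and $m=\int\norm w^p\,\nu(dw)\le1$.

The grid $A$ is the only grid of size at most $n$ with $\int\dist(\cdot,\Gamma)^p\,d\mu\le m$. Indeed, such a grid has a point $a_i+h_i$ with $\norm{h_i}\le n+1$ for each $i$, and this point is the nearest one throughout the $i$-th ball. Since $\nu$ is symmetric and
\[
\norm{w-h}^p+\norm{w+h}^p\ge2\norm w^p,
\]
with strict inequality when $\norm w<\norm h$, every $h_i$ must vanish.

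As $\conv(A)$ has empty interior, Theorem~\ref{thm:relax} gives $\bar d^p_n(\mu)=m$, and only $A$ could be optimal. But $\bar F^p(\cdot;A)>\dist(\cdot,A)^p$ on the segment $(a_1,a_1+v]$, which has positive mass.

\medskip\noindent$(b)$ The boundary of a polytope is $\mu$-null. So $Z$ is optimal if $V=\emptyset$, which covers $p>1$. It is also optimal if $\conv(Z)$ has empty interior, because then $\bar F^p(\cdot;Z)=\dist(\cdot,Z)^p$ almost everywhere.

The only case left is $p=1$, with $Z$ the vertex set of a $d$-simplex and $V=\{v\}$. Write $v=\sum_z\alpha_zz$ with $\sum_z\alpha_z=0$, and put
\[
\alpha=\sum_z\alpha_z^+=\sum_z\alpha_z^-,\qquad m_\pm=\alpha^{-1}\sum_z\alpha_z^\pm z\in\conv(Z),
\]
so that $v=\alpha(m_+-m_-)$. Let $(\lambda,\tau)$ be a splitting of $\xi\in\conv(Z)$ on $\gamma$. The barycentric coordinates $\lambda_z+\tau\alpha_z$ of $\xi$ are nonnegative, so $\lambda_z\ge\tau\alpha_z^-$. The weights $\lambda_z-\tau\alpha_z^-$ on $z$ and $\tau\alpha$ on $m_+$ form a splitting of $\xi$ on $Z\cup\{m_+\}$. The cost has changed by
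\[
\tau\Big(\alpha\norm{m_+-\xi}-\sum_z\alpha_z^-\norm{z-\xi}-1\Big)\le\tau\big(\alpha\norm{m_+-m_-}-1\big)=0.
\]
Since $\conv(Z\cup\{m_+\})=\conv(Z)$, we get $\bar F(\cdot;Z\cup\{m_+\})\le\widetilde F(\cdot;\gamma)$ almost everywhere. Thus $Z\cup\{m_+\}$ is optimal.
\end{proof}

From now on $p=1$. In the extended problem no constraint forces a point to be far away, so $(c)$ needs a different mechanism. We turn a point $y$ into a direction by pairing it with a negative weight at the origin.

\begin{lemma}\label{lem:mix}
Let $y\ne0$, and let $\lambda$ be the weight of $y$ in an optimal splitting of $\xi$ on $\Gamma=Z\cup\{y\}$. Suppose that $\xi=\sum_{z\in Z}\pi_zz$, where $\pi\ge0$ and $\sum\pi_z=1+s$ with $s>0$. Put $\Psi=\sum_z\pi_z\norm{z-\xi}+s\norm\xi$. Then
\[
F(\xi;\Gamma)-F\big(\xi;(Z,y/\norm y)\big)\ge\frac\lambda{s+\lambda}\,\big(F(\xi;\Gamma)-\Psi\big).
\]
\end{lemma}

\begin{proof}
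Let $\sigma=\lambda/(s+\lambda)$, so that $(1-\sigma)\lambda=\sigma s$. Put the weights $(1-\sigma)\lambda_z+\sigma\pi_z$ on $Z$, and the weight $\sigma s\norm y$ on the direction $y/\norm y$. This is a splitting of $\xi$. Since $\sigma s\norm y\le(1-\sigma)\lambda\norm{y-\xi}+\sigma s\norm\xi$, its cost is at most $(1-\sigma)F(\xi;\Gamma)+\sigma\Psi$.
\end{proof}

If $\xi=(1+t)a$ with $a\in Z$ and $\norm a=1$, we may take $\pi=(1+t)\delta_a$, and then $\Psi=2t(1+t)$. The next lemma arranges for two such points $\xi$ to compete for the last element of the grid.

\begin{lemma}\label{lem:config}
Let $d\ge2$ and $n\ge d+3$. There are a set $A$ of $n-1$ points, two vertices $a_1,a_2$ of $\conv(A)$ of norm $1$, and $t>0$ with the following properties. First, $(1+s)a_i\in\inte\conv(A)$ for $0<s\le t$. Second, let $\xi_i=(1+t)a_i$ and, for a point or a direction $\omega$, put
\[
J(\omega)=F(\xi_1;A\cup\omega)+F(\xi_2;A\cup\omega).
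\]
Then $J$ attains its minimum $J^*$, and every minimizer is a direction $v$ such that:

$(i)$ $(A,v)$ is generic, and $v$ is interior to a cone generated by $d$ points of $A$;

$(ii)$ if $\tau_i$ is the weight of $v$ in an optimal splitting of $\xi_i$, $i=1,2$, then
\[
\sum_i\tau_i\big(F(\xi_i;(A,v))-2t(1+t)\big)>0.
\]
\end{lemma}

\begin{proof}
{\em Step 1: construction.} Let $a_1,a_2$ be linearly independent extreme points of the unit ball. Let $\phi$ be a linear form with $\phi(a_1)=\phi(a_2)=1$, and let $H=\{\phi=1\}$. Choose $b^0_1,\dots,b^0_{n-3}\in H$ such that:
\begin{itemize}
\item the simplex $\conv(b_1^0,\dots,b_d^0)$ contains $\{x\in H:\norm x\le7\}$ in its relative interior;
\item $a_2-a_1=\sum_{j\le d}\alpha_j(b_j^0-a_2)$, with $\alpha_j>0$ and $\sum_j\alpha_j\norm{b_j^0-a_2}<3$;
\item any $d$ of the points $a_1,a_2,b_1^0,\dots,b^0_{n-3}$ are linearly independent.
\end{itemize}
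For the first two conditions, take a large simplex around $a_2$ with a vertex on the half-line $a_2+\R_+(a_2-a_1)$. This gives coefficients $\alpha_j\ge0$ for which the sum is $\norm{a_2-a_1}\le2$. Make them positive by adding a small multiple of the positive linear relation between the $b_j^0-a_2$. Both conditions are open, so a small perturbation gives the third.

For small $\kappa>0$ and fixed $h_j\in[1,2]$, put
\[
b_j=\frac{b_j^0}{1-\kappa h_j},\qquad A=\{a_1,a_2,b_1,\dots,b_{n-3}\},\qquad t=\kappa^2.
\]
Any $d+1$ of the original points satisfy a linear relation, unique up to a factor, whose coefficients $c_x$ are nonzero and sum to zero. The corresponding points of $A$ are affinely independent unless $\sum c_xh_x=0$, where $h_x=0$ for $x=a_1,a_2$. As $d+1\ge3$, we can choose $(h_j)$ so that this never happens.

Since $\phi(b_j)>1$, the points $a_1,a_2$ are vertices of $\conv(A)$. The half-line $\R_+a_i$ crosses the relative interior of $\conv(b_1,\dots,b_d)$ beyond $(1+\kappa)a_i$. This proves the first assertion. By Lemma~\ref{lem:cont}$(b)$, $J$ attains its minimum.

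\smallskip\noindent{\em Step 2: $J^*\le7t$ for small $\kappa$.} Take for $\omega$ the direction $a_1$. The point $\xi_1$ has a splitting of cost $2t$. By the second condition above, and since $a_1$ and the $b_j^0-a_2$ span $\R^d$, we can write
\[
a_2=\tau a_1+\sum_{j\le d}\alpha_j'(b_j-a_2),\qquad(\tau,\alpha')\to(1,\alpha)\text{ as }\kappa\to0.
\]
Put the weight $t\tau$ on $\omega$, the weights $t\alpha_j'$ on $b_j$, and the remaining weight on $a_2$. This is a splitting of $\xi_2$ of cost less than $5t$.

\smallskip\noindent{\em Step 3: the limit $\kappa\to0$.} Suppose that the conclusion fails along a sequence $\kappa\to0$, for some minimizers $\omega$ and some optimal splittings of $\xi_1,\xi_2$. We pass freely to subsequences. So $\omega$ tends to a point or a direction $\omega^0$.

Let $F_i\le7t$ be the cost of the splitting of $\xi_i$. Let $\tau_i$ be the part of this cost due to $\omega$, and let $\theta_i$ be the unit vector pointing from $\xi_i$ to $\omega$ (so $\theta_i=\omega$ for a direction). With $r_i=\sum_{x\in A\setminus\{a_i\}}\lambda_x(x-\xi_i)$, we have
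\[
t\lambda_{a_i}a_i=\tau_i\theta_i+r_i,\qquad F_i\ge t\lambda_{a_i}+\tau_i+\norm{r_i}.
\]
The weights on $A\setminus\{a_i\}$ are $O(t)$, so $\phi(r_i)=O(\kappa t)$. If $\omega^0$ is not the point $a_i$, then moreover $\lambda_{a_i}\to1$. In that case $(\tau_i/t,\theta_i,r_i/t,F_i/t)$ has a limit $(\tau_i^0,\theta_i^0,r_i^0,f_i)$ satisfying
\begin{equation}\label{eq:lim}
a_i=\tau_i^0\theta_i^0+r_i^0,\qquad\phi(r_i^0)=0,\qquad1+\tau_i^0+\norm{r_i^0}\le f_i\le7.
\end{equation}
In particular $\tau_i^0>0$ and $\phi(\theta_i^0)=1/\tau_i^0\ge\frac16$. This holds for at least one $i$, which shows that $\omega^0$ is not a point of $\{\phi\le1\}$. Hence \eqref{eq:lim} holds for both $i$.

By the triangle inequality, $f_i\ge2$. If $f_i=2$, then $\theta_i^0=a_i$ because $a_i$ is extreme. In that case $\omega^0$ is the direction $a_i$ or a nonzero point of $\R_+a_i$, which cannot happen for both $i$. Therefore
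\begin{equation}\label{eq:strict}
f_1\ge2,\qquad f_2\ge2,\qquad f_1+f_2>4.
\end{equation}

\smallskip\noindent{\em Step 4: conclusion.} Suppose that $\omega$ is a point $y$ along the sequence. Its weight in the splitting of $\xi_i$ is $\tau_i/\norm{y-\xi_i}$. By Lemma~\ref{lem:mix},
\[
J(y)-J(y/\norm y)\ge\sum_i\sigma_i\big(F_i-2t(1+t)\big),\qquad\sigma_i=\frac{\tau_i/t}{\norm{y-\xi_i}+\tau_i/t}.
\]
Whether or not $y$ stays bounded, $\norm y\sigma_i$ has a finite positive limit. By \eqref{eq:strict} the right-hand side is eventually positive, which contradicts minimality.

So $\omega$ is a direction $v$, and $(ii)$ eventually holds by \eqref{eq:strict}. Moreover $\phi(v)>\frac17$ eventually. Then $v/\phi(v)\in H$ has norm less than $7$, so $v$ is interior to $\cone(b_1,\dots,b_d)$. The hyperplanes through $d$ points of $A$ tend to $H$, so none of them is parallel to $v$ for small $\kappa$. This gives $(i)$, and the desired contradiction.
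\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}$(c)$]
Fix $A$, $t$, $\xi_1$, $\xi_2$ as in Lemma~\ref{lem:config}. For $x\in A\cup\{\xi_1,\xi_2\}$, let $\nu_x$ be any probability measure supported in the closed ball $B_x$ with center $x$ and radius $\eps^2$; in particular it may have a $C^\infty$ density. Put
\[
\mu=\sum_{a\in A}\nu_a+\eps(\nu_{\xi_1}+\nu_{\xi_2}).
\]
Suppose that an optimal extended grid $\Gamma$ exists along a sequence $\eps\to0$. All constants below are independent of $\eps$.

\smallskip\noindent{\em Step 1: the shape of $\Gamma$.} Apply Theorem~\ref{thm:relax} and Lemma~\ref{lem:dual} to $(A,v^*)$, where $v^*$ minimizes $J$. This gives
\begin{equation}\label{eq:upper}
\int\bar F(\cdot;\Gamma)\,d\mu\le\eps J^*+O(\eps^2).
\end{equation}
Hence a point $z_a\in\Gamma$ nearest to $a\in A$ tends to $a$. Write $Z=\{z_a:a\in A\}$ and $\Gamma=Z\cup\{y\}$, and assume after extraction that $y$ tends to a point or a direction $\omega$.

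By Lemma~\ref{lem:cont}$(b)$, the balls $B_{\xi_i}$ contribute $\eps(J(\omega)+o(1))$ to the left-hand side of \eqref{eq:upper}. Each $B_a$ contributes at least $\norm{z_a-a}-\eps^2$. Therefore $J(\omega)=J^*$, and
\[
\rho:=\eps^2+\max_a\norm{z_a-a}=o(\eps).
\]
By Lemma~\ref{lem:config}, $\omega$ is a direction. So $\norm y\to\infty$ and $v:=y/\norm y\to\omega$. By property $(i)$, the half-line $\R_+v$ meets $\conv(Z)$ at some point $c$. Write $y=c+Rv$, where $R\sim\norm y$, and put $\gamma=(Z,v)$. Since $(A,\omega)$ is generic, $F(\cdot;\gamma)$ is $L$-Lipschitz on the intersection of $\conv(\gamma)$ with a fixed large ball, with $L$ independent of $\eps$.

\smallskip\noindent{\em Step 2: the gain near $\xi_1$ and $\xi_2$.} We show that, for some $c_0>0$ and small $\eps$,
\begin{equation}\label{eq:gain}
\sum_{i=1,2}\big(F(\zeta_i;\Gamma)-F(\zeta_i;\gamma)\big)\ge\frac{c_0}R\qquad\text{for all }\zeta_1\in B_{\xi_1},\ \zeta_2\in B_{\xi_2}.
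\end{equation}
For fixed $s\in(0,t)$, the point $\xi_i/(1+s)$ is interior to $\conv(A)$. So we can choose $s=s(\eps)\to t$ such that $B_{\xi_i}\subset(1+s)\conv(Z)$ for $i=1,2$.

Take any sequence of pairs $(\zeta_1,\zeta_2)$, and apply Lemma~\ref{lem:mix} to $\zeta_i$ with this $s$. Since $\zeta_i/(1+s)$ tends to the vertex $a_i$, the weights $\pi$ concentrate on $z_{a_i}$, and $\Psi\to2t(1+t)$. By Lemma~\ref{lem:cont}$(b)$, along a subsequence $R\lambda/(s+\lambda)\to\tau_i/t$, where $\tau_i$ is the weight of $\omega$ in an optimal splitting of $\xi_i$ on $(A,\omega)$. By property $(ii)$, $R$ times the left-hand side of \eqref{eq:gain} has a positive lower limit along this subsequence. As the sequence of pairs was arbitrary, \eqref{eq:gain} follows.

\smallskip\noindent{\em Step 3: the loss near $A$.} The set $\conv(\gamma)$ is larger than $\conv(\Gamma)$, and the extended error may jump on the difference. We compensate by a slight contraction. Put
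\[
\delta=\frac{2L\rho}R,\qquad h(x)=\frac{x+\delta c}{1+\delta},\qquad\gamma'=(h(Z),v).
\]
Then $\conv(\gamma')=h(\conv(\gamma))\subset\conv(\gamma)$. For $\xi\in\conv(\gamma')\cap\supp\mu$, scaling and the Lipschitz bound give
\begin{equation}\label{eq:scale}
F(\xi;\gamma')=\frac{F(h^{-1}(\xi);\gamma)}{1+\delta}\le F(\xi;\gamma)+C\delta.
\end{equation}
We claim that
\begin{equation}\label{eq:loss}
\widetilde F(\xi;\gamma')\le\bar F(\xi;\Gamma)+C\rho/R\qquad(\xi\in B_a,\ a\in A).
\end{equation}
If $\xi\notin\conv(\gamma')$, this holds because $\dist(\xi,h(Z))\le\dist(\xi,\Gamma)+C\delta$.

Let $\xi\in\conv(\gamma')$. Since $F(z_a;\gamma)=0$ and $\delta=o(\rho)$, we have $F(h^{-1}(\xi);\gamma)\le2L\rho=\delta R$. Hence $h^{-1}(\xi)=z+\tau v$ with $z\in\conv(Z)$ and $0\le\tau\le\delta R$. It follows that
\[
\xi=\frac{z+\delta\,(c+(\tau/\delta)v)}{1+\delta}\in\conv(\Gamma),
\]
so that $\bar F(\xi;\Gamma)=F(\xi;\Gamma)$. By \eqref{eq:scale}, it now suffices to show that $F(\xi;\gamma)\le F(\xi;\Gamma)+C\rho/R$.

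We may assume that $F(\xi;\Gamma)\le F(\xi;\gamma)\le L\rho$. The weight $\lambda$ of $y$ in an optimal splitting of $\xi$ on $\Gamma$ is then at most $C\rho/R$. Replace $\lambda y$ by $\lambda c+\lambda Rv$, and write $c$ as a convex combination of $Z$. This gives a splitting on $\gamma$, and the cost increases by at most $\lambda(C+R-\norm{y-\xi})\le C\lambda$. Thus \eqref{eq:loss} is proved.

\smallskip\noindent{\em Step 4.} For small $\eps$, the balls $B_{\xi_i}$ lie in the interiors of $\conv(\Gamma)$ and $\conv(\gamma')$. Integrating \eqref{eq:gain}, \eqref{eq:scale} and \eqref{eq:loss}, we obtain
\[
\int\widetilde F(\cdot;\gamma')\,d\mu\le\bar d^1_n(\mu)-\frac{c_0\eps-C\rho}R<\bar d^1_n(\mu),
\]
because $\rho=o(\eps)$. This contradicts Theorem~\ref{thm:relax}.
\end{proof}

\noindent{\sc Further comments:} The measures $\nu_x$ in the last proof are arbitrary. So the counterexample can also be taken to be the uniform distribution on a finite union of disjoint balls. Our theorems describe when existence holds for a whole class of distributions. They do not decide, for $p=1$ and general $n$, whether a particular law such as the Gaussian has an optimal extended grid. For a strongly continuous law, Theorem~\ref{thm:relax} reduces this question to whether some optimal generalized grid has no direction.

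\small
\begin{thebibliography}{9}
\bibitem{GL} S. Graf and H. Luschgy. {\em Foundations of Quantization for Probability Distributions}. Lecture Notes in Mathematics 1730, Springer, 2000.
\bibitem{JP} B. Jourdain and G. Pag\`es. Optimal dual quantizers of 1D log-concave distributions: uniqueness and Lloyd like algorithm. arXiv:2010.10816.
\bibitem{JPmart} B. Jourdain and G. Pag\`es. Quantization and martingale couplings. {\em ALEA Lat. Am. J. Probab. Math. Stat.} 19:1--22, 2022.
\bibitem{PW} G. Pag\`es and B. Wilbertz. Intrinsic stationarity for vector quantization: Foundation of dual quantization. arXiv:1010.4642.
\bibitem{PWrate} G. Pag\`es and B. Wilbertz. Sharp rate for the dual quantization problem. arXiv:1012.3441.
\bibitem{R} R. T. Rockafellar. {\em Convex Analysis}. Princeton University Press, 1970.
\bibitem{RW} R. T. Rockafellar and R. J.-B. Wets. {\em Variational Analysis}. Springer, 1998.
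\end{thebibliography}

\normalsize
\appendix
\section*{Appendix}

Each entry of the table is the necessary and sufficient condition for a minimizer to exist at level $n$ for all distributions of the given class. It is understood that $n\ge d+1$ for $d_n^p$, and that the $p$-th moment is finite.

\begin{center}
\begin{tabular}{l|l||c|c}
{\em problem}&{\em distributions}&$p>1$&$p=1$\\
\hline\hline
$d_n^p$&compact support&always&$d=1$\\
$\bar d_n^p$&strongly continuous&always&$d=1$ or $n\le d+2$\\
$\bar d_n^p$&arbitrary&$d=1$ or $n=1$&$d=1$ or $n=1$\\
\hline
relaxed $d_n^p$&compact support&always&always\\
relaxed $\bar d_n^p$&arbitrary&always&always
\end{tabular}
\end{center}

\end{document}
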